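\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fn}{{\mathfrak{n}}}

\begin{document}
\title{A dimension count for spinor-valued Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
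\maketitle

\begin{abstract}
Hitchin described how the space of sections of $\End_0E\otimes K^{1/2}$ varies over the moduli space $M$ of stable bundles on a curve. According to parity, it gives either the line bundle $K_M^{1/2}$ or a rank 2 bundle on a divisor of $K_M^{-1/2}$. We derive this description by linear algebra from one inequality: the bundles with $r$ independent sections have codimension at least $r-1$. The proof uses neither spectral curves nor characteristic classes, and makes no assumption of general position.
\end{abstract}

\section{Introduction}
Let $C$ be a compact Riemann surface of genus $g\ge 2$ with a square root $K^{1/2}$ of its canonical bundle, and let $E$ be a holomorphic bundle of rank $n\ge 2$ and degree $d$. In \cite{Hitchin} Hitchin studies the space
\[H(E)=H^0(C,\End_0E\otimes K^{1/2})\]
of trace-free spinor-valued Higgs fields. Write $h(E)$ for its dimension, and $M$ for the smooth moduli space of stable bundles with fixed determinant. His main result (Propositions 1 and 3 and Sections 4.1 and 4.2 of that paper) can be stated as follows.

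\begin{thm}\label{main}
\begin{enumerate}
\item For every $E$, $h(E)=(n-1)(d+\dim H^0(C,K^{1/2}))$ mod $2$.
\item If this is odd, then $h=1$ outside a closed subset of $M$ of codimension at least $2$. The line bundle $L$ with fibre $H(E)$ extends uniquely to $M$, and is a square root $K_M^{1/2}$ of the canonical bundle.
\item If it is even, then $K_M$ has a square root $K_M^{1/2}$ such that $h>0$ precisely on the divisor $P$ of a non-zero section of $K_M^{-1/2}$. On a dense open subset of $P$ the spaces $H(E)$ form a rank $2$ bundle $V$, and there $\Lambda^2V\cong K_M^{1/2}$.
\end{enumerate}
\end{thm}

Hitchin obtains the parity from the mod 2 index theorem, the generic dimension from spectral curves and the bracket of two Higgs fields, and the square root from Grothendieck-Riemann-Roch and the topology of $M$. Three statements of general position are used there without proof: that the Higgs fields of a general bundle in the locus considered include one with smooth spectral curve, that the jump from $1$ to $3$ does not occur on a divisor, and that $h=2$ at a general point of $P$.

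We argue instead by counting the pairs $(E,\Psi)$ according to the degree $k$ of the \emph{minimal} polynomial of $\Psi$. The polynomial, suitably normalized, has $1+(g-1)k(k-1)/2$ parameters. The nilpotent pairs of order $k$ have at least $(g-1)k(k-1)/2$ fewer parameters than bundles do. Every pair degenerates to a nilpotent one with the same $k$, so the pairs have at most one more parameter than the bundles. Together with parity, this determines $h$ up to codimension $2$. The rest is a matter of taking the determinant of a map of vector bundles.

The tools have been used before. The finite-dimensional model of Section \ref{spin} is Mumford's \cite{Mumford}. The nilpotent count follows Laumon \cite{Laumon}, and its twisted version Chaudouard and Laumon \cite{CL}. Reduction to the nilpotent cone by scaling is standard for the Hitchin map \cite{Ginzburg}, and our degeneration is the one attached to a Griffiths transverse filtration, as in Simpson \cite{Simpson}. What we add is the choice of a filtration which preserves $k$, and the resulting cancellation. As for the statement itself, the divisors $P$ were studied in rank $2$ by Beauville \cite{Beauville}, and Pfaffian square roots of the canonical bundle were constructed by Laszlo and Sorger \cite{LS}. The closest result on the generic dimension is due to Biswas and Mukhopadhyay \cite{BM}, who use conformal blocks to prove generic vanishing in the even case for topologically trivial principal bundles.

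Section \ref{spin} deals with parity, Section \ref{higgs} contains the count, and Section \ref{stable} completes the proof. The last section, which the theorem does not need, looks at the case of equality in the count.

\section{Spin structures}\label{spin}
We recall Mumford's construction. The bundle $F=\End_0E\otimes K^{1/2}$ has a non-degenerate symmetric form $\tr(ab)$ with values in $K$. Let $D$ be a sum of $m$ distinct points such that $H^0(C,F(-D))=0$, and so by Serre duality $H^1(C,F(D))=0$. Put $\rho=(n^2-1)m$. The $2\rho$-dimensional space $Q=H^0(C,F(D)/F(-D))$ carries the non-degenerate symmetric form
\[\langle a,b\rangle=\sum_{x\in D}\Res_x\tr(ab)\]
and contains the two $\rho$-dimensional subspaces
\[W_1=H^0(C,F(D)),\qquad W_2=H^0(C,F/F(-D)).\]
The first is isotropic by the residue theorem, and the second because its elements have no poles. Their intersection is $H(E)$. As each $W_i$ is its own orthogonal space, the pairing between them gives an exact sequence
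\begin{equation}\label{phi}
0\rightarrow H(E)\rightarrow W_1\stackrel{\phi}{\rightarrow}W_2^*\rightarrow H(E)^*\rightarrow 0.
\end{equation}
In a family parametrized by a variety, one large $D$ serves for all members and $Q,W_1,W_2$ are vector bundles.

The variety of maximal isotropic subspaces of $Q$ has two connected components, each irreducible. Two subspaces belong to the same one exactly when their intersection has dimension $\rho$ mod $2$. Hence the parity of $h$ is constant in a connected family.

\begin{prp}\label{parity}
For every $E$, $h(E)=(n-1)(d+\dim H^0(C,K^{1/2}))$ mod $2$.
\end{prp}
\begin{prf}
Given a flag of subbundles $F_1\subset\dots\subset F_k=E$, take local frames adapted to it, so that the transition matrices are block upper triangular. Conjugation by the block diagonal matrix $\gamma_t={\rm diag}(t^{-1},\dots,t^{-k})$ multiplies the $(i,j)$ block by $t^{j-i}$. We get a family $E_t$, $t\in\C$, with $E_t\cong E$ for $t\ne0$ and $E_0=\bigoplus F_i/F_{i-1}$.

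Using a full flag, we may therefore assume that $E$ is a sum of line bundles $L_i$ of degrees $d_i$. The diagonal part of $\End_0E$ contributes $(n-1)\dim H^0(C,K^{1/2})$ to $h(E)$. By Riemann-Roch and Serre duality, $L_iL_j^*$ and $L_jL_i^*$ together contribute $d_i+d_j$ mod $2$. The sum of these over $i<j$ is $(n-1)d$.
\end{prf}

\section{Higgs fields}\label{higgs}
Our degeneration will not preserve stability, so in this section we allow all bundles of rank $n$ and degree $d$, and count dimensions in the sense of algebraic stacks. The stack of bundles is smooth of dimension
\[N=n^2(g-1).\]
The dimension of a stack at a point is computed in a smooth chart. So it is upper semicontinuous, it is at most the dimension of the fibre plus that of the base for any map to a variety, and it is at most the dimension of the first order deformations minus that of the infinitesimal automorphisms.

For $2\le k\le n$ put $B_k=\bigoplus_{i=2}^kH^0(C,K^{i/2})$. Riemann-Roch gives
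\begin{equation}\label{base}
\dim B_k=g+\sum_{i=3}^k(i-1)(g-1)=1+(g-1)\binom{k}{2}.
\end{equation}
Let $\cS_k$ be the stack of triples $(E,\Psi,a)$, with $\Psi\in H^0(C,\End E\otimes K^{1/2})$ and $a\in B_k$, which satisfy the closed condition
\[\Psi^k+a_2\Psi^{k-2}+\dots+a_k=0\]
and the open condition that $1,\Psi,\dots,\Psi^{k-1}$ are linearly independent at some point of $C$. Thus the equation is the minimal polynomial of $\Psi$ over the function field, and the normalization $a_1=0$ takes the place of $\tr\Psi=0$. The fibre $\cN_k$ of $\cS_k\rightarrow B_k$ over $0$ consists of the pairs with $\Psi^k=0$ and $\Psi^{k-1}\ne0$.

\begin{prp}\label{nilpotent}
$\dim\cN_k\le N-(g-1)\binom{k}{2}$.
\end{prp}
\begin{prf}
For $(E,\Psi)\in\cN_k$ the kernels $G_i=\ker\Psi^i$ form a flag of subbundles $0=G_0\subset\dots\subset G_k=E$, with quotients of ranks $n_i\ge1$. Let $\fp\subset\End E$ be the bundle of endomorphisms preserving the flag, and $\fn\subset\fp$ the bundle of those taking each $G_i$ into $G_{i-1}$. Then $\fp/\fn=\bigoplus\End(G_i/G_{i-1})$ has degree $0$ and rank $\sum n_i^2$, and $\Psi$ is a section of $\fn\otimes K^{1/2}$.

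Forgetting a flag cannot increase dimension. So it is enough to bound, at each such point, the dimension of the stack of bundles with a flag and a section of $\fn\otimes K^{1/2}$. A first order deformation of these data is a pair
\[(\dot A,\dot\Psi)\in\Omega^{0,1}(\fp)\oplus\Omega^0(\fn\otimes K^{1/2}),\qquad \bar\partial\dot\Psi+[\dot A,\Psi]=0,\]
modulo the action of $\Omega^0(\fp)$. In other words, as in \cite{BR}, the infinitesimal automorphisms and deformations are the hypercohomology groups $\HH^0$ and $\HH^1$ of
\[\fp\stackrel{[\,\cdot\,,\Psi]}{\longrightarrow}\fn\otimes K^{1/2}.\]

At a general point of $C$ the matrix $\Psi$ has $n_i$ Jordan blocks of size at least $i$, so its centralizer has dimension $\sum n_i^2=\rk\fp-\rk\fn$. The map is therefore generically surjective. Hence $\HH^2$, which is $H^1$ of its cokernel, vanishes. Since $\deg\fn=\deg\fp$, Riemann-Roch now gives
\[\dim\HH^1-\dim\HH^0=\chi(\fn\otimes K^{1/2})-\chi(\fp)=(g-1)\rk\fp=N-(g-1)\sum_{i<j}n_in_j.\]
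The last sum has $\binom{k}{2}$ terms, each at least $1$.
\end{prf}

Simply scaling $\Psi$ to zero would take us out of $\cS_k$. We can remain inside it by degenerating the bundle at the same time.

\begin{prp}\label{count}
$\dim\cS_k\le N+1$.
\end{prp}
\begin{prf}
Take $(E,\Psi,a)\in\cS_k$. As the minimal polynomial has degree $k$, there is a meromorphic section $v$ of $E$ such that $v,\Psi v,\dots,\Psi^{k-1}v$ are generically independent. For $i<k$ let $F_i$ be the subbundle generically spanned by the first $i$ of these, and let $F_k=E$. Then $\Psi F_i\subset F_{i+1}\otimes K^{1/2}$, so in adapted frames the $(i,j)$ block of $\Psi$ vanishes for $i>j+1$.

Form the family $E_t$ as in Proposition \ref{parity} and put $\Psi_t=t\gamma_t\Psi\gamma_t^{-1}$. This multiplies the $(i,j)$ block by $t^{j+1-i}$, so $\Psi_t$ is defined for all $t\in\C$. For $t\ne0$ we have $(E_t,\Psi_t)\cong(E,t\Psi)$. At $t=0$ only the blocks $(j+1,j)$ remain. Thus $\Psi_0^k=0$, whereas $\Psi_0^{k-1}$ takes $v$ to the non-zero class of $\Psi^{k-1}v$ modulo $F_{k-1}$. The whole family, with coefficients $t^ia_i$, therefore lies in $\cS_k$, and $(E_0,\Psi_0)\in\cN_k$.

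Scaling by $t\ne0$ is an automorphism of $\cS_k$. So by semicontinuity the dimension of $\cS_k$ at $(E,\Psi,a)$ is at most its dimension at $(E_0,\Psi_0,0)$. This is at most $\dim\cN_k+\dim B_k$, and Proposition \ref{nilpotent} and (\ref{base}) give the result.
\end{prf}

\section{Stable bundles}\label{stable}
On $M$ the count takes the following form.

\begin{prp}\label{codim}
For $r\ge1$, the locus in $M$ where $h=r$ has codimension at least $r-1$.
\end{prp}
\begin{prf}
A non-zero $\Psi\in H(E)$ is not a scalar, so its minimal polynomial $x^k+b_1x^{k-1}+\dots+b_k$ has $2\le k\le n$. It is a monic factor of the characteristic polynomial, so by Gauss's lemma each $b_i$ is a holomorphic section of $K^{i/2}$. Then $\Psi+b_1/k$ defines a point of $\cS_k$, from which we recover $\Psi$ as the trace-free part. By Proposition \ref{count}, the pairs $(E,\Psi)$ with $0\ne\Psi\in H(E)$ have dimension at most $N+1$.

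Suppose the locus has codimension $c$ in $M$. Tensoring with a line bundle does not change $h$, and gives a finite surjective map from $M\times\Pic^0(C)$ to the moduli space of all stable bundles of rank $n$ and degree $d$. So the stable bundles with $h=r$ have codimension $c$ in the stack of bundles too. The pairs lying over them have dimension $N-c+r$, and hence $c\ge r-1$.
\end{prf}

Now apply Section \ref{spin} to the universal adjoint bundle $\End_0U$ on $M\times C$. This exists for every degree, because scalars act trivially by conjugation. By stability we may take $m=2g$, and then $\rho$ is even.

\begin{prp}\label{det}
On $M$, $\det W_2$ is trivial and $\det W_1\cong K_M$.
\end{prp}
\begin{prf}
Conjugation acts on trace-free matrices with determinant $1$, so the restriction $\End_0U_x$ to $M\times\{x\}$ has trivial determinant. The bundle $W_2$ is a sum of such restrictions.

The line bundle $K^{-1/2}(D)$ has degree $g+1$, so it has a non-zero section, with divisor $D'$ say. Multiplication by this section embeds $\End_0E\otimes K$ in $F(D)$. For stable $E$ we have $H^1(C,\End_0E\otimes K)=0$, and $H^0(C,\End_0E\otimes K)$ is the cotangent space of $M$. So $T^*M$ is a subbundle of $W_1$, and the quotient has fibre $H^0(D',F(D))$. This quotient is a successive extension of the bundles $\End_0U_x$ for $x\in D'$, and so has trivial determinant.
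\end{prf}

\subsection{The odd case}
By Proposition \ref{codim} the closed set where $h\ge3$ has codimension at least $2$. On its complement $h=1$, and (\ref{phi}) is an exact sequence of vector bundles
\[0\rightarrow L\rightarrow W_1\rightarrow W_2^*\rightarrow L^*\rightarrow0.\]
Taking determinants gives $L^2\cong\det W_1\otimes\det W_2\cong K_M$. Removing a closed set of codimension at least $2$ from a smooth variety does not change the Picard group. So $L$ extends uniquely to $M$, and the extension has square $K_M$. This proves part 2 of Theorem \ref{main}.

\subsection{The even case}\label{even}
Here Proposition \ref{codim} says that $h=0$ generically, and that $h\ge4$ only in codimension at least $3$. So $\det\phi$ is a non-zero section of $(\det W_1\otimes\det W_2)^*\cong K_M^{-1}$, vanishing exactly where $h>0$.

Locally $\phi$ is a skew-symmetric matrix. Indeed, fix a point of $M$. Since $h$ and $\rho$ are even, $W_1$ and $W_2$ lie in the same component of the variety of maximal isotropic subspaces, and the isotropic complements of each form a non-empty Zariski open subset of that component. They therefore have a common isotropic complement $W_3$, which we extend to a neighbourhood using a holomorphic orthonormal frame of $Q$. Then $W_1$ is the graph of a map $A:W_2\rightarrow W_3\cong W_2^*$. This map represents $\phi$, and it is skew because $W_1$ is isotropic.

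As $\det A=(\Pf A)^2$, the divisor of $\det\phi$ has the form $2P$. Thus $K_M^{1/2}=\OO(-P)$ is a square root of $K_M$, and $P$ is the divisor of a section of its dual. The set where $h\ge4$ is too small to contain a component of $P$, so $h=2$ on a dense open subset of $P$.

Near a point where $h=2$ we split off the non-degenerate part of $A$ and write
\begin{equation}\label{normal}
A=A_0\oplus\begin{pmatrix}0&f\\-f&0\end{pmatrix},
\end{equation}
where $A_0$ is invertible and $f$ is a local equation for $P$. So $V=W_1\cap W_2$ is a rank $2$ bundle on the subscheme $f=0$. Given local sections $\Psi_1,\Psi_2$ of $V$, extend them to sections $w_1$ of $W_1$ and $w_2$ of $W_2$. Modulo $f$, each $w_i$ is orthogonal to both $W_1$ and $W_2$. Hence $\langle w_1,w_2\rangle$ is divisible by $f$, and a different choice of extensions changes it by a multiple of $f^2$. We obtain a well-defined pairing
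\[V\otimes V\rightarrow\OO(-P)\vert_P.\]
In the frame (\ref{normal}) its matrix is the second summand, so it is skew and non-degenerate. Therefore $\Lambda^2V\cong K_M^{1/2}$, which completes the proof of Theorem \ref{main}.

\begin{rmk}
There is no ambiguity in the notation $K_M^{1/2}$. Unless $g=n=2$ and $d$ is even, $\Pic M\cong\Z$ and $K_M$ is non-trivial \cite{DN}, so the square root is unique and $P$ is non-empty. In the remaining case $M$ is the complement of a Kummer quartic in $\PP^3$. Since Section \ref{higgs} did not use stability, our square root of $\det W_1$ is defined on the stack of semistable bundles with fixed determinant. The Picard group of that stack is freely generated by $\OO(1)$, and $\det W_1$ is its canonical bundle $\OO(-4)$ \cite{LS}. So the square root is $\OO(-2)$, as in \cite{Hitchin}.
\end{rmk}

\section{Jumping loci}
Spectral curves reappear when we ask for equality in Proposition \ref{codim}. Let $Z$ be a component of the locus $h=r\ge1$ which has codimension exactly $r-1$. Its Higgs fields, with the determinant allowed to vary, form an irreducible family of dimension $N+1$. For $k<n$ some $n_i$ exceeds $1$, and the inequalities of Section \ref{higgs} are strict. So our family is generically a component $Y$ of $\cS_n$. This component contains the limits constructed in Proposition \ref{count}, and the count there shows that it dominates $B_n$.

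For general $a\in B_n$ the spectral curve $\pi:S\rightarrow C$ given by $x^n+a_2x^{n-2}+\dots+a_n=0$ is smooth, since $x^n+a_n=0$ is smooth when $a_n$ has simple zeros. It is connected because $\pi_*\OO_S=\bigoplus_{i=0}^{n-1}K^{-i/2}$, and the pairs with this characteristic polynomial are the direct images of line bundles of a fixed degree on $S$ \cite{BNR}. The pairs with smooth spectral curve thus form an irreducible open subset of $\cS_n$, and $Y$ must be its closure. This is the first of the statements of general position mentioned in the introduction, and it has two further consequences.

\begin{prp}
In the odd case the locus $h\ge3$ has codimension at least $3$. In the even case $P$ is reduced.
\end{prp}
\begin{prf}
As $Y$ is unique, equality in Proposition \ref{codim} holds for at most one value of $r$. In the odd case it holds for $r=1$, so the inequality is strict for $r\ge3$.

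In the even case it holds with $r=2$ on each component of $P$, and we can use Hitchin's bracket argument. At a general point of the component, $H(E)$ has a basis $\Psi_1,\Psi_2$ where $\Psi_1$ has smooth spectral curve. A Higgs field commuting with $\Psi_1$ is a section of $\pi_*\OO_S\otimes K^{1/2}=K^{1/2}\oplus\OO\oplus K^{-1/2}\oplus\cdots$, so if it is trace-free it is a multiple of $\Psi_1$. Hence $[\Psi_1,\Psi_2]\ne0$, and by Serre duality there is $\dot A\in\Omega^{0,1}(\End_0E)$ with
\[\int_C\tr([\dot A,\Psi_1]\Psi_2)=\int_C\tr(\dot A[\Psi_1,\Psi_2])\ne0.\]
Then $[\dot A,\Psi_1]$ is not $\bar\partial$-exact, so $\Psi_1$ does not extend to first order in the direction $\dot A$. By (\ref{normal}) this forces $df\ne0$.
\end{prf}

\end{document}
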